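\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mmod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfn}{\mathbf n}
\newcommand{\bft}{\mathbf t}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfz}{\mathbf z}
\newcommand{\bfalp}{\boldsymbol\alpha}
\newcommand{\bfbet}{\boldsymbol\beta}
\newcommand{\bfsig}{\boldsymbol\sigma}
\newcommand{\bfxi}{\boldsymbol\xi}
\newcommand{\dbN}{\mathbb N}
\newcommand{\dbR}{\mathbb R}
\newcommand{\dbT}{\mathbb T}
\newcommand{\dbZ}{\mathbb Z}
\newcommand{\grJ}{\mathfrak J}
\newcommand{\grS}{\mathfrak S}
\newcommand{\grM}{\mathfrak M}
\newcommand{\grm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
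\newcommand{\dd}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Monotonicity and the Hilbert-Kamke problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wooley's asymptotic formula for the number of solutions in
non-negative integers of the system
\[
x_1^j+\ldots+x_s^j=n_j\quad(1\le j\le k),
\]
valid when $k\ge3$ and $s\ge k(k+1)$. The number of solutions is monotonic under
translation of the variables, and so lies between two averages over translates. Each
average contains an extra variable, and is evaluated using a single dissection into major
and minor arcs. The error term saves a power.
\end{abstract}
\maketitle

\section{Introduction}
Given natural numbers $n_1,\ldots,n_k$, the Hilbert-Kamke problem asks for non-negative
integers $x_1,\ldots,x_s$ with
\begin{equation}\label{1.1}
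x_1^j+\ldots+x_s^j=n_j\quad(1\le j\le k).
\end{equation}
Let $A_{s,k}(\bfn)$ be the number of such $s$-tuples. The problem grew out of Hilbert's
solution \cite{Hil1909} of Waring's problem. Solubility was treated by Kamke
\cite{Kam1921}, and an asymptotic formula was first found by Mardzhanishvili
\cite{Mar1937}. Throughout, we put
\[
X=\max_{1\le j\le k}n_j^{1/j},\qquad w=\tfrac12k(k+1),\qquad
\psi(x;\bfalp)=\alpha_1x+\ldots+\alpha_kx^k.
\]

The number of variables needed for the asymptotic formula has been governed by the mean
values of the exponential sum
\[
f(\bfalp;Z)=\sum_{1\le x\le Z}e(\psi(x;\bfalp)),
\]
where $e(z)=e^{2\pi iz}$. Classical forms of Vinogradov's mean value theorem allow
$s\ge(4+o(1))k^2\log k$ (see Arkhipov \cite{Ark1984}), and efficient congruencing reduced
this to $s\ge2k^2+2k+1$ (see Wooley \cite{Woo2012a}). By work of Bourgain, Demeter and
Guth \cite{BDG2016} and of Wooley \cite{Woo2016,Woo2019}, it is now known that
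\begin{equation}\label{1.2}
\int_{[0,1)^k}|f(\bfalp;Z)|^s\dd\bfalp\ll Z^{s-w+\eps}\qquad(s\ge2w,\ Z\ge1).
\end{equation}
A routine use of the circle method then succeeds for $s>2w$. At $s=2w$ the expected main
term is only the square root of the number of choices for the variables, and that argument
fails. Wooley \cite[Theorem 1.1]{Woo2022} nonetheless established the asymptotic formula
for all $s\ge2w$. Our purpose is to give a simpler proof of his theorem.

The statement requires some notation. Write $e_q(z)=e(z/q)$, and let
\[
I(\bfbet)=\int_0^1e(\psi(\gamma;\bfbet))\dd\gamma\quad\text{and}\quad
S(q,\bfa)=\sum_{r=1}^qe_q(\psi(r;\bfa)).
\]
For $\bfu\in\dbR^k$ and $\bfm\in\dbZ^k$, put
\[
\Phi(\bfu)=\int_{\dbR^k}I(\bfbet)^se(-\bfbet\cdot\bfu)\dd\bfbet,\qquad
B(q;\bfm)=\sum_{\substack{1\le\bfa\le q\\(q,\bfa)=1}}q^{-s}S(q,\bfa)^se_q(-\bfa\cdot\bfm).
\]
The singular integral and singular series are then
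\[
\grJ_{s,k}(\bfn)=\Phi(n_1/X,\ldots,n_k/X^k)\quad\text{and}\quad
\grS_{s,k}(\bfn)=\sum_{q=1}^\infty B(q;\bfn).
\]
A solution $\bfx$ of \eqref{1.1} is non-singular precisely when, after relabelling the
variables, it does not annihilate the Jacobian minor
\[
\Delta(\bfx)=\det\bigl(jx_i^{j-1}\bigr)_{1\le i,j\le k}=k!\prod_{1\le i<j\le k}(x_j-x_i).
\]

\begin{theorem}\label{theorem1.1}
Let $k\ge3$ and $s\ge k(k+1)$. Then, uniformly for $\bfn\in\dbN^k$, one has
\begin{equation}\label{1.3}
A_{s,k}(\bfn)=\grJ_{s,k}(\bfn)\grS_{s,k}(\bfn)X^{s-w}+O\bigl(X^{s-w-1/(8k^2)+\eps}\bigr),
\end{equation}
with $0\le\grJ_{s,k}(\bfn)\ll1$ and $0\le\grS_{s,k}(\bfn)\ll1$. Furthermore, there is a
number $p_0=p_0(s,k)$ such that the following hold for every $\eta>0$.
\begin{enumerate}
\item[(a)] If \eqref{1.1} has a real solution with $x_i\ge\eta X$ $(1\le i\le s)$ and
$|x_i-x_j|\ge\eta X$ $(1\le i<j\le k)$, then $\grJ_{s,k}(\bfn)\gg_\eta1$.
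\item[(b)] If, for each prime $p\le p_0$, the system \eqref{1.1} has a solution
$\bfx\in\dbZ_p^s$ with $|\Delta(\bfx)|_p\ge\eta$, then $\grS_{s,k}(\bfn)\gg_\eta1$.
\end{enumerate}
\end{theorem}

After relabelling, any non-singular real solution with positive coordinates satisfies the
hypothesis of (a) for some $\eta>0$. Likewise, any family of non-singular $p$-adic
solutions satisfies that of (b). Thus (a) and (b) are the lower bounds
$\grJ_{s,k}(\bfn)\gg1$ and $\grS_{s,k}(\bfn)\gg1$ of \cite{Woo2022}, with their dependence
on the local solutions made explicit. We show at the end of \S5 that this dependence cannot
be dropped.

The idea of gaining a variable by translating $x_1,\ldots,x_s$ is due to Wooley
\cite{Woo2012b,Woo2022}, and we retain it. In \cite{Woo2022} the translation is performed
inside an integral over minor arcs. Such an integral has no positivity, so the range of
each variable must be detected by a Fourier kernel. Moreover, the arcs are defined in terms
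of $\alpha_k$ alone, this being the one coefficient that translation fixes. The rest of the
torus is then divided into three further regions, whose treatment calls for a second type
of Weyl estimate, the mean value theorem in degree $k-1$, and a pruning argument. The same
scheme is followed in \cite{Woo2023}.

We avoid all of these steps by translating first and dissecting afterwards. Translation in
one direction can only increase the number of non-negative solutions, and translation in
the other can only decrease it. Hence $A_{s,k}(\bfn)$ lies between two averages over short
translations, and these averages have the same asymptotic value. The upper bound alone is a
familiar device: see \cite[equation (1.12)]{Woo2023}, Brandes and Hughes \cite{BH2022}, and
\cite[Lemma 3.1]{Woo2026}. Trapping a monotonic function between two short averages is
also a standard Tauberian argument. What appears to be new is the combination of the two.
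Besides \eqref{1.2}, the estimates we quote are one of Weyl type and three textbook results
on major arcs. All are stated below, and all are also used in \cite{Woo2022}.

We set up the two averages in \S2. Their minor arcs are estimated in \S3 and their major
arcs in \S4, which completes the proof of \eqref{1.3}. In \S5 we verify the assertions about
the local densities by standard arguments.

From now on $k\ge3$ and $s\ge2w$ are fixed. Statements involving $\eps$ are asserted for all
$\eps>0$. Implicit constants may depend on $k$, $s$, $\eps$ and any indicated subscript, but
never on $\bfn$. In proving \eqref{1.3} we may suppose that $X$ is large. We write
$|\bfbet|=\max_j|\beta_j|$ and $(q,\bfa)=\gcd(q,a_1,\ldots,a_k)$, and inequalities involving
vectors are read coordinatewise. Finally, $\|\cdot\|_s$ is the $L^s$-norm on
$\dbT^k=\dbR^k/\dbZ^k$.

\section{Upper and lower bounds via shifts}
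Put
\[
\tau=1/(4k^2),\qquad Y=\lfloor X^{1-\tau}\rfloor,\qquad P=X+Y,
\]
and abbreviate $f(\bfalp;P)$ to $f(\bfalp)$. Write $\sigma_j(\bfx)=x_1^j+\ldots+x_s^j$ and
$\bfsig=(\sigma_1,\ldots,\sigma_k)$. For $\bfm\in\dbZ^k$, let $R(\bfm)$ count the integral
solutions of $\bfsig(\bfx)=\bfm$ with $1\le\bfx\le P$.

With the convention that $n_0=s$, we define $\bfn(y)\in\dbZ^k$ for $y\in\dbZ$ by
\begin{equation}\label{2.1}
n_j(y)=\sum_{l=0}^j\binom jl n_{j-l}y^l\quad(1\le j\le k).
\end{equation}
The binomial theorem gives
\[
\sigma_j(x_1+y,\ldots,x_s+y)-n_j(y)=\sum_{l=0}^{j-1}\binom jl
\bigl(\sigma_{j-l}(\bfx)-n_{j-l}\bigr)y^l.
\]
These relations are triangular with unit diagonal. Consequently,
\begin{equation}\label{2.2}
\bfsig(\bfx)=\bfn\quad\Longleftrightarrow\quad\bfsig(x_1+y,\ldots,x_s+y)=\bfn(y),
\end{equation}
and the same equivalence holds for congruences to any modulus.

\begin{lemma}\label{lemma2.1}
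When $1\le y\le Y$, one has $R(\bfn(-y))\le A_{s,k}(\bfn)\le R(\bfn(y))$.
\end{lemma}

\begin{proof}
By \eqref{2.2}, the quantity $R(\bfn(-y))$ counts the solutions of \eqref{1.1} with
$1+y\le\bfx\le P+y$, and all of these are non-negative. Similarly, $R(\bfn(y))$ counts
those with $1-y\le\bfx\le P-y$. This range includes every non-negative solution, since
such a solution has $x_i\le n_1\le X\le P-y$.
\end{proof}

We now average over $y$. Define
\[
G_\pm(\bfalp)=\frac1Y\sum_{y=1}^Ye(-\bfalp\cdot\bfn(\pm y))\quad\text{and}\quad
A^\pm=\int_{\dbT^k}f(\bfalp)^sG_\pm(\bfalp)\dd\bfalp.
\]
By orthogonality $A^\pm$ is the mean of $R(\bfn(\pm y))$ over $1\le y\le Y$, and so
\begin{equation}\label{2.3}
A^-\le A_{s,k}(\bfn)\le A^+.
\end{equation}

The factor $G_\pm$ is the promised extra variable. Collecting powers of $y$ in \eqref{2.1},
we find that
\begin{equation}\label{2.4}
\bfalp\cdot\bfn(\pm y)=\bfalp\cdot\bfn+\psi(y;M_\pm\bfalp),\quad\text{where}\quad
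(M_\pm\bfalp)_l=(\pm1)^l\sum_{j=l}^k\binom jl n_{j-l}\alpha_j.
\end{equation}
The integral matrices $M_\pm$ are triangular, and $|\det M_\pm|=s^k$.

\begin{lemma}\label{lemma2.2}
One has $\|G_\pm\|_s\ll Y^{-w/s+\eps}$.
\end{lemma}

\begin{proof}
By \eqref{2.4}, we have $|G_\pm(\bfalp)|=Y^{-1}|f(M_\pm\bfalp;Y)|$. An integral matrix with
non-zero determinant induces a surjective endomorphism of $\dbT^k$, and therefore preserves
Haar measure. Hence $\|G_\pm\|_s=Y^{-1}\|f(\,\cdot\,;Y)\|_s$, and the lemma follows from
\eqref{1.2}.
\end{proof}

\section{The Hardy-Littlewood dissection}
Put $\delta=1/(2k+4)$ and $L=P^\delta$. Let $\grM\subseteq\dbT^k$ be the union of the boxes
\[
\grM(q,\bfa)=\bigl\{\bfa/q+(\beta_1P^{-1},\ldots,\beta_kP^{-k}):|\bfbet|\le L\bigr\}
\]
with $1\le\bfa\le q\le L$ and $(q,\bfa)=1$, and let $\grm=\dbT^k\setminus\grM$. The boxes
are disjoint, because $2L/P<L^{-2}$.

We use the following estimate of Weyl type \cite[Theorem 1.6]{Woo2012a}. Suppose that
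$\tau^{-1}>4k(k-1)$ and $\delta>k\tau$, and that $P$ is large in terms of $k$, $\delta$ and
$\tau$. Then whenever $|f(\bfalp;P)|\ge P^{1-\tau}$, there are integers $q,a_1,\ldots,a_k$
with $1\le q\le P^\delta$ and $|q\alpha_j-a_j|\le P^{\delta-j}$ $(1\le j\le k)$. Since
$k\ge3$, our values of $\tau$ and $\delta$ are admissible. On dividing out $(q,\bfa)$, we
see that any such $\bfalp$ lies in $\grM$. Thus
\begin{equation}\label{3.1}
|f(\bfalp)|\le P^{1-\tau}\qquad(\bfalp\in\grm).
\end{equation}

\begin{lemma}\label{lemma3.1}
One has
\[
\int_\grm|f(\bfalp)^sG_\pm(\bfalp)|\dd\bfalp\ll X^{s-w-\tau/2+\eps}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{3.1} to one factor $f(\bfalp)$, and H\"older's inequality to the remaining $s$
factors. By \eqref{1.2} and Lemma \ref{lemma2.2}, the integral is at most
\[
P^{1-\tau}\|f\|_s^{s-1}\|G_\pm\|_s\ll P^{1-\tau+\eps}P^{(s-1)(1-w/s)}Y^{-w/s}
=P^{s-w-\tau+\eps}(P/Y)^{w/s}.
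\]
It remains to note that $X\le P\le2X$, that $P/Y\ll X^\tau$, and that $w/s\le1/2$.
\end{proof}

\section{The major arc contribution}
We show next that the major arcs are insensitive to the shift. Theorems 7.1, 7.3 and 7.2 of
\cite{Vau1997} supply, respectively, the estimates
\begin{align}
S(q,\bfa)&\ll q^{1-1/k+\eps}&&\text{when $(q,\bfa)=1$},\label{4.1}\\
I(\bfbet)&\ll(1+|\bfbet|)^{-1/k}&&\text{when $\bfbet\in\dbR^k$},\label{4.2}\\
f(\bfalp)&=Pq^{-1}S(q,\bfa)I(\bfbet)+O\bigl(q(1+|\bfbet|)\bigr)
&&\text{when $\alpha_j=a_j/q+\beta_jP^{-j}$}.\label{4.3}
\end{align}
By \eqref{4.2} we have $I(\bfbet)^s\ll(1+|\bfbet|)^{-k-1}$. So the integral defining $\Phi$
converges absolutely, and the part with $|\bfbet|>L$ is $O(L^{-1})$. Using also the bound
$e(t)-1\ll|t|^{1/2}$, we obtain
\begin{equation}\label{4.4}
\Phi(\bfu)\ll1\quad\text{and}\quad\Phi(\bfu)-\Phi(\bfv)\ll|\bfu-\bfv|^{1/2}
\qquad(\bfu,\bfv\in\dbR^k).
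\end{equation}

For the singular series, \eqref{4.1} alone just fails to give convergence when $s=2w$. The
shift supplies an extra variable here as well. Let $N(q;\bfm)$ count the solutions modulo
$q$ of $\bfsig(\bfx)\equiv\bfm\mmod q$. Orthogonality gives the usual relation
\begin{equation}\label{4.5}
\sum_{d\mid q}B(d;\bfm)=q^{k-s}N(q;\bfm).
\end{equation}

\begin{lemma}\label{lemma4.1}
For all $q\in\dbN$ and $y\in\dbZ$, one has $B(q;\bfn(y))=B(q;\bfn)\ll q^{-1-1/k+\eps}$. In
particular, $\grS_{s,k}(\bfn)\ll1$.
\end{lemma}

\begin{proof}
By \eqref{2.2} we have $N(q;\bfn(y))=N(q;\bfn)$ for every $q$. The equality in the lemma
follows from \eqref{4.5} by M\"obius inversion. Averaging it over $1\le y\le q$ and using
\eqref{2.4}, we obtain
\[
B(q;\bfn)=q^{-s-1}\sum_{\substack{1\le\bfa\le q\\(q,\bfa)=1}}
S(q,\bfa)^sS(q,-M_+\bfa)e_q(-\bfa\cdot\bfn).
\]
Let $d=(q,M_+\bfa)$. Multiplying by the adjugate of $M_+$ shows that $d$ divides each
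$s^ka_j$. Since $d\mid q$ and $(q,\bfa)=1$, it follows that $d\mid s^k$. Hence \eqref{4.1}
gives
\[
S(q,-M_+\bfa)=d\,S(q/d,-M_+\bfa/d)\ll q^{1-1/k+\eps}.
\]
Therefore $B(q;\bfn)\ll q^{k-(s+1)/k+\eps}$, and this suffices because $s\ge k(k+1)$.
\end{proof}

\begin{lemma}\label{lemma4.2}
Uniformly for integers $y$ with $|y|\le Y$, one has
\[
\int_\grM f(\bfalp)^se(-\bfalp\cdot\bfn(y))\dd\bfalp
=\grJ_{s,k}(\bfn)\grS_{s,k}(\bfn)X^{s-w}+O(X^{s-w-\tau/2}).
\]
\end{lemma}

\begin{proof}
On $\grM(q,\bfa)$, it follows from \eqref{4.3} that
\[
f(\bfalp)^s=P^sq^{-s}S(q,\bfa)^sI(\bfbet)^s+O(P^{s-1}L^2).
\]
The measure of $\grM$ is $O(L^{2k+1}P^{-w})$, and $L^{2k+3}/P=L^{-1}$. Writing
$v_j=n_j(y)P^{-j}$, we deduce that the integral in the lemma equals
\[
P^{s-w}\biggl(\sum_{1\le q\le L}B(q;\bfn(y))\int_{|\bfbet|\le L}I(\bfbet)^s
e(-\bfbet\cdot\bfv)\dd\bfbet+O(L^{-1})\biggr).
\]
By Lemma \ref{lemma4.1}, the sum over $q$ is $\grS_{s,k}(\bfn)+O(L^{-1/k+\eps})$. The
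integral over $\bfbet$ is $\Phi(\bfv)+O(L^{-1})$. Since $\delta>k\tau$, all of these error
terms are $O(X^{-\tau})$.

Finally, we have $P=X(1+O(X^{-\tau}))$. Also, since $n_i\ll X^i$ for $0\le i\le k$, we see
from \eqref{2.1} that $n_j(y)=n_j+O(X^{j-\tau})$. Hence $v_j=n_jX^{-j}+O(X^{-\tau})$, and
\eqref{4.4} yields $\Phi(\bfv)=\grJ_{s,k}(\bfn)+O(X^{-\tau/2})$. As $\grJ_{s,k}(\bfn)$ and
$\grS_{s,k}(\bfn)$ are bounded, the lemma follows.
\end{proof}

We average Lemma \ref{lemma4.2} over $y=\pm1,\ldots,\pm Y$, separately for each sign, and
add the contribution bounded in Lemma \ref{lemma3.1}. This gives
\[
A^\pm=\grJ_{s,k}(\bfn)\grS_{s,k}(\bfn)X^{s-w}+O(X^{s-w-\tau/2+\eps}).
\]
In view of \eqref{2.3}, the asymptotic formula \eqref{1.3} is proved.

\section{The local densities}
The upper bounds for $\grJ_{s,k}(\bfn)$ and $\grS_{s,k}(\bfn)$ were obtained in \S4. The
next two lemmata complete the proof of Theorem \ref{theorem1.1}.

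\begin{lemma}\label{lemma5.1}
One has $\grJ_{s,k}(\bfn)\ge0$, and assertion {\rm(a)} holds.
\end{lemma}

\begin{proof}
Let $\mu$ be the image under $\bfsig$ of Lebesgue measure on $[0,1]^s$. Its Fourier
transform $I(\bfbet)^s$ is integrable, so by Fourier inversion $\mu$ has the continuous
density $\Phi$. In particular, $\Phi\ge0$.

Suppose that $\bfxi\in(0,1)^s$ and $\Delta(\bfxi)\ne0$. The map
$\bft\mapsto(\bfsig(\bft),t_{k+1},\ldots,t_s)$ has Jacobian $\Delta(\bft)$. It therefore
takes a neighbourhood of $\bfxi$ in $(0,1)^s$ diffeomorphically onto a product $U\times V$
of open balls, with $\bfsig(\bfxi)\in U$. Since $|\Delta(\bft)|\le k!$ on the unit cube, we
have $\mu(E)\ge\mathrm{vol}(E)\mathrm{vol}(V)/k!$ for all measurable $E\subseteq U$. Hence
$\Phi(\bfsig(\bfxi))>0$. By continuity, it follows that $\Phi(\bfsig(\bfxi))\gg_\eta1$ on
the compact set
\[
\{\bfxi\in[\eta,1-\eta]^s:|\xi_i-\xi_j|\ge\eta\ (1\le i<j\le k)\}.
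\]
If $\bfx$ is as in (a), then $\bfx/X$ lies in this set, because $x_1+\ldots+x_s\le X$.
Moreover, $\grJ_{s,k}(\bfn)=\Phi(\bfsig(\bfx/X))$, and so (a) follows.
\end{proof}

\begin{lemma}\label{lemma5.2}
One has $\grS_{s,k}(\bfn)\ge0$, and assertion {\rm(b)} holds.
\end{lemma}

\begin{proof}
The function $N(q;\bfn)$ is multiplicative in $q$, and by \eqref{4.5} so is $B(q;\bfn)$.
Thus Lemma \ref{lemma4.1} gives $\grS_{s,k}(\bfn)=\prod_p\chi_p$, where
\[
\chi_p=\sum_{h=0}^\infty B(p^h;\bfn)=\lim_{h\to\infty}p^{h(k-s)}N(p^h;\bfn)\ge0.
\]
The same lemma shows that $\chi_p=1+O(p^{-1-1/(2k)})$. We may therefore choose
$p_0=p_0(s,k)$ so that $\prod_{p>p_0}\chi_p\ge1/2$.

Now let $p\le p_0$, let $\bfx$ be as in (b), and write $|\Delta(\bfx)|_p=p^{-\nu}$. Take any
$z_{k+1},\ldots,z_s\in\dbZ_p$ with $z_i\equiv x_i\mmod{p^{2\nu+1}}$. Hensel's lemma, applied
at $(x_1,\ldots,x_k)$, provides $z_1,\ldots,z_k\in\dbZ_p$ with $\bfsig(\bfz)=\bfn$. Hence
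$N(p^h;\bfn)\ge p^{(h-2\nu-1)(s-k)}$ for $h>2\nu$, and so
$\chi_p\ge(\eta^2/p)^{s-k}$. Multiplying over $p\le p_0$ gives (b).
\end{proof}

We finish with an example, not needed for the proof, which shows that the constants in (a)
and (b) must depend on the local solutions. Let $h$ be large, put $x_i=4^h+2^hi+1$
$(1\le i\le s)$, and take $\bfn=\bfsig(\bfx)$. The solution $\bfx$ is positive, primitive
and non-singular. We have $X=n_1$, and $n_j/X^j\to s^{1-j}$ as $h\to\infty$. By Cauchy's
inequality, $\Phi$ vanishes on the open set $su_2<u_1^2$, and the point
$(1,s^{-1},\ldots,s^{1-k})$ lies on the boundary of that set. Hence
$\grJ_{s,k}(\bfn)\to0$.

Suppose also that $s<2^k$, as is possible when $k\ge5$. We use a $2$-adic obstruction of the
kind studied by Arkhipov \cite{Ark1984}. If $\bfz\in\dbN^s$ and
$\bfsig(\bfz)\equiv\mathbf0\mmod{2^h}$, with $h$ large in terms of $k$, then $2^{k+1}$
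divides $\sum_i\binom{z_i}{j}$ for $1\le j\le k$. Expanding $(1-2)^{z_i}$ gives
$\sum_i(-1)^{z_i}\equiv s\mmod{2^{k+1}}$. The number of odd $z_i$ is thus divisible by
$2^k$, and so is zero. Hence $\bfsig(\bfz/2)\equiv\mathbf0\mmod{2^{h-k}}$, and on iterating
we find that every $z_i$ is divisible by $2^t$, for some $t\ge h/k-O(1)$. Since
$x_i\equiv1\mmod{2^h}$, a shift by $1$ now gives
\[
N(2^h;\bfn)=N(2^h;\mathbf0)\ll2^{hs(1-1/k)}.
\]
By \eqref{4.5} and Lemma \ref{lemma4.1}, it follows that
$\chi_2\ll2^{h(k-s/k)}+2^{-h}\ll2^{-h}$. The product of the remaining factors $\chi_p$ is
bounded, and so $\grS_{s,k}(\bfn)\to0$ as well.

\end{document}
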